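\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\den}{\overline{d}}

\title[A Short Proof of the Uniform Height Gap Theorem]{Grid Counting and a Short Proof of the Uniform Height Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, rational maps, Schwartz--Zippel bound, Dynamical Mordell--Lang}
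\subjclass[2010]{11G50, 37P55, 14E05}

\begin{document}

\begin{abstract}
Bell, Hu, and Satriano showed that the values $f(\Phi^n(x))$ of a rational function along an orbit of a rational map $\Phi\colon X\dra X$ have height at least a constant times $\log n$ for almost all $n$, apart from degenerate cases. We give a short proof of their uniform height gap theorem. Their theory of stable non-periodic dimension is replaced by the choice of one minimal closed set, together with the fact that a $d$-dimensional variety contains $O(|A|^d)$ points of a grid $A^k$. The proof gives the constant $1/(2[\KK:\QQ]\dim X)$ over a number field $\KK$. It also identifies the degenerate cases exactly, which corrects the statement in their preprint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Bell, Ghioca, and Satriano \cite{BGS} asked how slowly the height of a rational function can grow along an orbit of a rational map, and they proposed two Height Gap Conjectures. Bell, Hu, and Satriano \cite{BHS} settled the first by a brief argument. Most of their work goes into a uniform version of it, valid along every set of positive density, from which the second conjecture follows up to a set of density zero. The purpose of this paper is to give a brief argument for the uniform version as well.\footnote{All references to statements and proofs in \cite{BHS} are to the arXiv preprint of March 2020. We make no claim about the wording of the journal version.}

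The following notation is used throughout. Let $X$ be a quasi-projective variety, possibly reducible, and let $\Phi\colon X\dra X$ and $f\colon X\dra\PP^1$ be rational maps over $\Qbar$. Let $x\in X(\Qbar)$ be a point whose forward orbit meets the indeterminacy locus of neither map. With $\NN=\{0,1,2,\dots\}$, we write
\[
x_n=\Phi^n(x),\qquad \cO=\{x_n:n\in\NN\},\qquad a_n=f(x_n).
\]
We assume that $d=\dim X$ is positive, since otherwise $\cO$ is finite. Fix a number field $\KK$ over which $X$, $\Phi$, $f$, and $x$ are defined, so that $a_n\in\PP^1(\KK)$, and put
\[
\epsilon_0=\frac{1}{2d\,[\KK:\QQ]}.
\]
The absolute logarithmic Weil height is denoted by $h$. The \emph{density} of $T\subseteq\NN$ always means its upper density $\den(T)=\limsup_{N\to\infty}|T\cap[1,N]|/N$. A \emph{progression} is a set $m+q\NN$ with $m\in\NN$ and $q$ a positive integer.

The first conjecture of \cite{BGS} reads as follows.

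\begin{conjecture}[$\limsup$ Height Gap Conjecture]
\label{conj:limsup}
If $(a_n)$ takes infinitely many values, then $\limsup_{n\to\infty}h(a_n)/\log n>0$.
\end{conjecture}

It was proved for endomorphisms in \cite{BGS} by $p$-adic methods, and in general in \cite[Theorem~1.2]{BHS}. We recover it with an explicit constant.

\begin{theorem}[$\limsup$ Height Gaps]
\label{thm:limsup}
Either $(a_n)$ is eventually periodic, or
\[
\limsup_{n\to\infty}\frac{h(a_n)}{\log n}\ge\epsilon_0.
\]
\end{theorem}

The second conjecture lies deeper: by \cite{BGS}, it implies the Dynamical Mordell--Lang Conjecture over $\Qbar$.

\begin{conjecture}[$\liminf$ Height Gap Conjecture]
\label{conj:liminf}
Suppose that $X$ is irreducible, $\cO$ is Zariski dense, and $f$ is non-constant. Then $\liminf_{n\to\infty}h(a_n)/\log n>0$.
\end{conjecture}

Our main result is the uniform theorem \cite[Theorem~1.4]{BHS} in the following form.

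\begin{theorem}[Uniform $\limsup$ Height Gaps]
\label{thm:uniform}
Let $T\subseteq\NN$ have positive density. Then either $(a_n)$ is constant on a progression $m+q\NN$ with $m\in T$, or
\[
\limsup_{n\in T}\frac{h(a_n)}{\log n}\ge\epsilon_0.
\]
\end{theorem}

The first alternative differs from the one in \cite{BHS}. There it is asserted that, whenever $f(\cO)$ is infinite, some $\epsilon>0$ satisfies
\begin{equation}
\label{eq:gap}
\limsup_{n\in T}\frac{h(a_n)}{\log n}>\epsilon\qquad\text{for all $T\subseteq\NN$ of positive density.}
\end{equation}
An example from the introduction of \cite{BGS} shows that this assertion has to be amended.

\begin{example}
\label{ex:parity}
On $\mathbb{A}^3$, take $\Phi(u,v,w)=(vw,uw,w+1)$, $x=(0,1,1)$, and $f=u+1$. Then $a_n=n!+1$ for odd $n$ and $a_n=1$ for even $n$. So $f(\cO)$ is infinite, yet $h(a_n)=0$ on a set of density $1/2$. Hence Theorems~1.4 and~1.5 of \cite{BHS} do not hold as printed. The problem is confined to the last lines of Step~4 of the proof of their Theorem~1.4: if the orbit closure is reducible, a fiber of $f$ may contain a whole component, and finitely many images of that fiber may be dense.
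\end{example}

If $(a_n)$ is constant on some progression, then \eqref{eq:gap} fails for that progression. If it is not, then Theorem~\ref{thm:uniform} gives \eqref{eq:gap} for every $\epsilon<\epsilon_0$. Thus \emph{Theorem~\ref{thm:uniform} proves \eqref{eq:gap} in every case in which it is true.} Part (1) of the next theorem does the same for \cite[Theorem~1.5]{BHS}, and part (3) describes the remaining cases.

\begin{theorem}[Weak $\liminf$ Height Gaps]
\label{thm:liminf}
Let $0<C<\epsilon_0$ and $E=\{n\ge1:h(a_n)\le C\log n\}$.
\begin{enumerate}
\item The set $E$ has density zero if and only if $(a_n)$ is constant on no progression.
\item Under the hypotheses of Conjecture~\ref{conj:liminf}, the set $E$ has density zero.
\item In general, $\NN$ is the union of a finite set and progressions $R_1,\dots,R_r$, independent of $C$, such that for each $i$ either $(a_n)$ is constant on $R_i$ or $E\cap R_i$ has density zero.
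\end{enumerate}
\end{theorem}

Let us compare our proof with that of \cite{BHS}, the only earlier one we know. From \cite{BHS} we keep the overall plan. One finds a finite set $S$ of shifts such that $n+S\subseteq T$ for a positive density of $n$, and such that equality between two tuples $(a_{n+s})_{s\in S}$ persists under a power of $\Phi$. Schanuel's Theorem and the pigeonhole principle then produce two equal tuples. In \cite{BHS}, the number of tuples with entries in a set $A$ is estimated by $|A|^{|S|}$, so $|S|$ must be bounded independently of $T$. That bound is the reason for their study of shift sets and of the stable non-periodic dimension \cite[Sections~3.1 and~3.2]{BHS}, and it leads to a constant of order $2^{-(2d+1)^2}/[\KK:\QQ]$.

Our observation is that no bound on $|S|$ is needed. However long the tuples are, they lie on a variety of dimension at most $d$, so only $O(|A|^d)$ of them have entries in $A$. The set $S$ affects the implied constant but not the exponent. We may therefore choose $S$ by Noetherian minimality alone, a device we borrow from Bell, Ghioca, and Tucker \cite[Proposition~3.1]{BGT}. The only outside results used in the proofs of the three theorems above are Schanuel's Theorem and the existence of the Hilbert polynomial.

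Section~\ref{sec:uniform} contains the whole proof of Theorem~\ref{thm:uniform}. In Section~\ref{sec:apps} we deduce Theorems~\ref{thm:liminf} and~\ref{thm:limsup}, and we check that the applications in \cite{BHS} to $D$-finite series and to Dynamical Mordell--Lang are unaffected by the amendment. We do not revisit the extension to commuting maps, which \cite{BHS} derives from the case of one map by a separate induction.

\section{The Uniform Height Gap: Proof of Theorem~\ref{thm:uniform}}
\label{sec:uniform}

\subsection{Preliminaries on heights, densities, and grids}

The arithmetic input is the upper bound in Schanuel's asymptotic formula.

\begin{theorem}[Schanuel \cite{Schanuel}]
\label{thm:Schanuel}
For a fixed number field $\KK$, the number of $\alpha\in\PP^1(\KK)$ with $h(\alpha)\le\log B$ is $O(B^{2[\KK:\QQ]})$ as $B\to\infty$.
\end{theorem}

We also need two known lemmas, which we prove in full. The first is Poincar\'e recurrence for sets of integers; compare \cite[Lemma~2.1]{BGT}.

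\begin{lemma}
\label{l:recurrence}
If $T\subseteq\NN$ has positive density, then so does $T\cap(T-L)$ for some $L\ge1$.
\end{lemma}

\begin{proof}
Suppose not, and let $k\ge1$. Remove from $T$ the sets $T\cap(T-L)$ for $1\le L\le k$, each of which has density zero. Any two remaining elements differ by more than $k$, so $\den(T)\le1/k$. As $k$ is arbitrary, $\den(T)=0$, a contradiction.
\end{proof}

The second is the Schwartz--Zippel bound for varieties; see \cite[Theorem~4.1]{dZ}. Counting points by means of Hilbert functions is a standard part of the polynomial method; see, e.g., \cite{NW}.

\begin{lemma}
\label{l:grid}
Let $V\subseteq(\PP^1)^k$ be a closed subset of dimension at most $d$. There is a constant $C_V$ such that $|V\cap A^k|\le C_V|A|^d$ for every non-empty finite set $A\subset\PP^1(\Qbar)$.
\end{lemma}

\begin{proof}
Let $t=|A|-1$. For $\alpha\in A$, let $g_\alpha$ be a binary form of degree $t$ whose zeros are exactly the other points of $A$. For $p=(\alpha_1,\dots,\alpha_k)\in A^k$, the product $g_p=g_{\alpha_1}(z_1)\cdots g_{\alpha_k}(z_k)$ is a form of degree $t$ in the Segre coordinates of $(\PP^1)^k$, and $p$ is the only point of $A^k$ at which it does not vanish. The forms $g_p$ with $p\in V\cap A^k$ are therefore linearly independent modulo the ideal of $V$. Hence $|V\cap A^k|\le H_V(t)$, where $H_V$ is the Hilbert function of $V$ in the Segre embedding. For large $t$, this function is a polynomial of degree $\dim V$ \cite[Theorem~I.7.5]{Hartshorne}, and the lemma follows.
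\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose that the second alternative fails, and choose $c$ with
\begin{equation}
\label{eq:small}
\limsup_{n\in T}\frac{h(a_n)}{\log n}<c<\epsilon_0.
\end{equation}

\begin{step}
We choose the shifts. For a finite set $S\subset\NN$ containing $0$, the formula $F_S(u)=(f(\Phi^s(u)))_{s\in S}$ defines a morphism to $(\PP^1)^S$ on an open subset of $X$ containing $\cO$. Put
\[
T_S=\{n\in\NN:n+S\subseteq T\},\qquad
Z_S=\{(u,v)\in\cO\times\cO:F_S(u)=F_S(v)\}.
\]
Give $\cO\times\cO$ the topology induced by the Zariski topology of $X\times X$. It is then a Noetherian space in which every $Z_S$ is closed. Among the sets $S$ with $\den(T_S)>0$, of which $\{0\}$ is one, fix an $S$ for which $Z_S$ is minimal under inclusion.

By Lemma~\ref{l:recurrence}, there is an $L\ge1$ such that $T_S\cap(T_S-L)=T_{S\cup(S+L)}$ has positive density. Since $Z_{S\cup(S+L)}\subseteq Z_S$, minimality forces $Z_{S\cup(S+L)}=Z_S$. In other words,
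\begin{equation}
\label{eq:invariant}
(x_m,x_n)\in Z_S\quad\Longrightarrow\quad(x_{m+L},x_{n+L})\in Z_S.
\end{equation}
\end{step}

\begin{step}
We count tuples. Let $A_N=\{a_n:n\in T,\ n\le2N\}$. For large $N$, all elements of $A_N$ have height at most $c\log(2N)$ by \eqref{eq:small}, so $|A_N|=O(N^{2c[\KK:\QQ]})$ by Theorem~\ref{thm:Schanuel}. The closure $V$ of the image of $F_S$ has dimension at most $d$ and does not depend on $N$. Lemma~\ref{l:grid} thus gives
\[
|V\cap A_N^S|=O(|A_N|^d)=O(N^{c/\epsilon_0})=o(N).
\]
If $N\ge\max S$ and $n\in T_S\cap[1,N]$, then $F_S(x_n)=(a_{n+s})_{s\in S}$ lies in $V\cap A_N^S$. So the pair $(n\bmod L,\,F_S(x_n))$ takes only $o(N)$ values as $n$ runs over $T_S\cap[1,N]$. Because $T_S$ has positive density, some value is repeated: there are $m<n$ in $T_S$ such that $L$ divides $q=n-m$ and $(x_m,x_n)\in Z_S$.

Iterating \eqref{eq:invariant} and using $0\in S$, we obtain $a_{m+jL}=a_{m+q+jL}$ for all $j\in\NN$. Taking $j=kq/L$ gives $a_{m+kq}=a_{m+(k+1)q}$ for all $k\in\NN$. Hence the sequence is constant on $m+q\NN$, where $m\in T_S\subseteq T$.\qedhere
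\end{step}
\end{proof}

\begin{remark}
When $T=\NN$, every $T_S$ equals $\NN$ and we may take $L=1$. The identity $a_{m+j}=a_{m+q+j}$ then says that the sequence is eventually periodic, which already proves Theorem~\ref{thm:limsup}. In this special case the argument is that of \cite[Section~2]{BHS}, with Lemma~\ref{l:grid} supplying the constant.
\end{remark}

\section{Applications of Theorem~\ref{thm:uniform}}
\label{sec:apps}

\subsection{The two Height Gap Conjectures}

It remains to locate the progressions on which $(a_n)$ can be constant. The next lemma is a variant of the usual reduction to an irreducible orbit closure, as in the introduction of \cite{BGS}. For $R\subseteq\NN$, write $x_R=\{x_n:n\in R\}$.

\begin{lemma}
\label{l:progressions}
The following statements hold.
\begin{enumerate}
\item The set $\NN$ is the union of a finite set and progressions $R_1,\dots,R_r$ such that $x_Q$ is Zariski dense in $x_{R_i}$ for every progression $Q\subseteq R_i$.
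\item If $X$ is irreducible and $\cO$ is dense in $X$, then $x_Q$ is dense in $X$ for every progression $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi$ is continuous on $\cO$, for $Q\subseteq R\subseteq\NN$ and $k\in\NN$ we have
\begin{equation}
\label{eq:shift}
x_Q\text{ is dense in }x_R\quad\Longrightarrow\quad x_{Q+k}\text{ is dense in }x_{R+k}.
\end{equation}

For (1), choose a progression $R=b+r\NN$ for which the closure of $x_R$ is minimal, and let $R_i=R+i$ for $1\le i\le r$. These cover all integers greater than $b$. If $Q\subseteq R_i$ is a progression, then $x_{Q-i}$ is dense in $x_R$ by minimality, and \eqref{eq:shift} applies.

For (2), let $Q=m+q\NN$. As $X$ is irreducible, $x_{j+q\NN}$ is dense in $X$ for some $0\le j<q$. Choose $k\in\NN$ with $j+k\in Q$. By \eqref{eq:shift} applied to $j+q\NN\subseteq\NN$, the closure of $x_Q$ contains $x_n$ for all $n\ge k$. These points are dense, because $X$ is irreducible of positive dimension and only finitely many points of $\cO$ have been omitted.
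\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
If $(a_n)$ is constant on a progression, then $E$ contains all large members of it, so $\den(E)>0$. Conversely, if $\den(E)>0$, then Theorem~\ref{thm:uniform} with $T=E$ yields a progression on which $(a_n)$ is constant, since $C<\epsilon_0$. This proves (1).

A non-constant $f$ cannot be constant on a dense set, so (2) follows from (1) and Lemma~\ref{l:progressions}(2).

For (3), take the $R_i$ from Lemma~\ref{l:progressions}(1), and suppose that $\den(E\cap R_i)>0$. By Theorem~\ref{thm:uniform}, the sequence is constant on some $m+q\NN$ with $m\in R_i$. Then $Q=(m+q\NN)\cap R_i$ is a progression, and $f$ is constant on the dense subset $x_Q$ of $x_{R_i}$. By continuity, $f$ is constant on $x_{R_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
If $(a_n)$ is constant on each $R_i$, then it is eventually periodic. Otherwise, Theorem~\ref{thm:liminf}(3) shows that for every $0<C<\epsilon_0$ there are infinitely many $n$ with $h(a_n)>C\log n$.
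\end{proof}

\subsection{Coefficients of $D$-finite power series}

We next recover \cite[Theorem~1.6]{BHS}, the one-variable case of a theorem of Bell, Nguyen, and Zannier \cite{BNZ}, by the same deduction as in \cite{BHS}.

\begin{theorem}
If $\sum u_nz^n\in\Qbar[[z]]$ is $D$-finite and $h(u_n)=o(\log n)$, then $(u_n)$ is eventually periodic.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.5]{Stanley}, there are $k\ge1$ and polynomials $p_0,\dots,p_k$ over $\Qbar$, with $p_k\ne0$, such that $\sum_{i=0}^kp_i(n)u_{n+i}=0$ for all $n$. Choose $n_0\in\NN$ larger than every integer root of $p_k$. On $\mathbb{A}^{k+1}$, let
\[
\Phi(t,y_0,\dots,y_{k-1})=\Big(t+1,\,y_1,\dots,y_{k-1},\,-\sum_{i<k}\frac{p_i(t)}{p_k(t)}\,y_i\Big),
\]
and take $x=(n_0,u_{n_0},\dots,u_{n_0+k-1})$ and $f=y_0$. Then $a_n=u_{n+n_0}$, and Theorem~\ref{thm:limsup} applies.
\end{proof}

\subsection{Returns to a subvariety}

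Finally, we recover \cite[Theorem~1.7]{BHS}. A stronger statement, with Banach density, was proved earlier in \cite[Corollary~1.5]{BGT}.

\begin{theorem}[Weak Dynamical Mordell--Lang]
For any closed subvariety $Y\subseteq X$ over $\Qbar$, the set $\{n:x_n\in Y\}$ is the union of finitely many progressions and a set of density zero.
\end{theorem}

\begin{proof}
The claim is clear if $\cO$ is finite. Otherwise, replace $X$ by the closure of $\cO$, and $Y$ by its intersection with this closure. Embed $X$ in $\PP^M$, and let $G_0,\dots,G_s$ be forms of a common degree $e$ that cut out $Y$ in $X$. Enlarge $\KK$ so that all of these data are defined over it. Choose $\theta\in\Qbar$ of degree greater than $\max(M,s)$ over $\KK$, and put
\[
f=\frac{G_0+\theta G_1+\dots+\theta^sG_s}{(z_0+\theta z_1+\dots+\theta^Mz_M)^e}.
\]
Each $x_n$ is a $\KK$-point, so the denominator does not vanish at $x_n$, and $a_n=0$ exactly when $x_n\in Y$. Apply Theorem~\ref{thm:liminf}(3) over $\KK(\theta)$. Since $h(0)=0$, each set $\{n\in R_i:x_n\in Y\}$ either equals $R_i$ or has density zero.
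\end{proof}

\end{document}
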